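\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ps}[1]{[[#1]]}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tH}{\widetilde{H}}
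\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ak}{Ak}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}
\title{Zeros and poles of characteristic elements at Artin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
Let $p$ be an odd prime, and let $\xi$ be a characteristic element of the dual Selmer group of an abelian variety over a $p$-adic Lie extension. We show that the order of vanishing of $\xi$ at any Artin representation is a sum of three terms. The first is the twisted Selmer corank. The second is an explicit local term, given by exterior powers of Lie algebras at the primes above $p$. The third is non-negative, and vanishes exactly when a $p$-adic height pairing is non-degenerate. This extends theorems of Lim and Zerbes, and settles the case of multiplicative reduction left open by Lim. Unconditional examples show that the order of vanishing can be any integer, even when the Selmer group over the cyclotomic extension is zero.

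\medskip\noindent Keywords and Phrases: Characteristic element, Akashi series, Selmer groups, exceptional zeros.

\smallskip\noindent Mathematics Subject Classification 2020: 11R23, 11G05, 11G10, 11S25.
\end{abstract}

\section{Introduction}

The non-commutative main conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CF+} identifies a $p$-adic $L$-function with a characteristic element of a dual Selmer group. One therefore expects the order of vanishing of the characteristic element at an Artin representation $\rho$ to count the copies of $\rho$ in the Selmer group, apart from exceptional zeros caused by multiplicative reduction above $p$. In this paper we determine the exceptional contribution in general.

Let $p$ be an odd prime and $A$ an abelian variety over a number field $F$. A Galois extension $F_\infty/F$ is \emph{admissible} if $G=\Gal(F_\infty/F)$ is a $p$-adic Lie group, only finitely many primes ramify, and $F_\infty$ contains the cyclotomic $\Zp$-extension $F^\cyc$. It is \emph{strongly admissible} if moreover $G$ has no $p$-torsion. Put $H=\Gal(F_\infty/F^\cyc)$ and $\Ga=G/H$, and write $X(A/\mL)$ for the dual of the $p^\infty$-Selmer group over a field $\mL$.

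When $F_\infty$ is strongly admissible, a characteristic element $\xi_A$ is defined as soon as $X(A/F_\infty)$ lies in the category $\M_H(G)$. Each Artin representation $\rho$ of $G$ then gives a quotient of power series $\Phi_\rho(\xi_A)$ in one variable $T$ (see Subsection \ref{sub:char}). We compare its order at $T=0$ with
\[ s_{A,\rho}=\dim\Hom_{\Gal(L/F)}\big(\rho,\,X(A/L)\ot\overline{\Q}_p\big), \]
where $L/F$ is any finite Galois extension through which $\rho$ factors.

The closest earlier results concern elliptic curves. Building on \cite{CSS}, Zerbes \cite{Ze} treated the trivial representation. She found one extra zero for each split multiplicative prime above $p$ when the local extensions contain the unramified $\Zp$-extension, and none when $F_\infty=F(E_{p^\infty})$. Assuming Greenberg's semisimplicity conjecture, Lim \cite[Theorems 5.3, 6.5 and 6.7]{Lim} computed the order of vanishing in three situations.
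\begin{itemize}
\item The representation is the regular representation $\reg_L$ of $\Gal(L/F)$, with $F_\infty/L$ pro-$p$. Here non-split multiplicative primes above $p$ must stay non-split. At split ones, the curve must descend to $\Qp$ and the local extension must have one of two prescribed shapes; such a prime then contributes $1$ or $0$.
\item The representation is irreducible, the reduction above $p$ is good ordinary, and certain global and local cohomology groups are finite.
\item The extension is a False-Tate extension of $\Q$, and the representation is induced from a Kummer character.
\end{itemize}
Lim raises the problem of extending the second result to multiplicative reduction. For related work on Selmer complexes see \cite{BV,FK}, for multiplicative reduction see \cite{DL}, and for function fields see \cite{DKLL}.

To state our answer, we attach two representations of $G_{F_v}=\Gal(\overline F_v/F_v)$ to each prime $v\mid p$. The first is the Lie algebra $\h_v$ of a decomposition group $H_v\subseteq H$, with the adjoint action. The second is the period lattice of $A$ at $v$ tensored with $\Qp$. It has finite image and is denoted by $Y_v$. For an elliptic curve, $Y_v=0$ if the $j$-invariant is integral at $v$. Otherwise $Y_v$ is the character of order at most $2$ which twists the curve into a Tate curve, and we write $q_v$ for the Tate period.

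Let $[U:\kappa]$ be the multiplicity of a character $\kappa$ among the Jordan--H\"older factors of $U$ over $\overline{\Q}_p$. Put
\begin{equation}\label{eq:e}
 m_v(\rho)=[Y_v\ot\rho:\one],\qquad
 e_v(\rho)=\sum_{i\geq1}(-1)^{i-1}\big[\wedge^i\h_v^*\ot Y_v\ot\rho:\one\big],
\end{equation}
and let $m(\rho)$ and $e(\rho)$ be the sums over $v\mid p$. Thus $m(\rho)$ is the classical number of exceptional zeros, whereas $e(\rho)$ depends on $F_\infty$.

\begin{theorem}\label{thm:A}
Let $F_\infty/F$ be strongly admissible, and suppose that $X(A/F_\infty)\in\M_H(G)$. Then for every Artin representation $\rho$ of $G$,
\[ \ord_{T=0}\big(\Phi_\rho(\xi_A)\big)=s_{A,\rho}+e(\rho)+\delta_{A,\rho}, \]
where $\delta_{A,\rho}$ is a non-negative integer independent of $F_\infty$. It is zero if and only if the cyclotomic $p$-adic height pairing \eqref{eq:height} on the extended Selmer group is non-degenerate. It is even if $\rho$ is orthogonal.
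\end{theorem}

The only hypotheses here are those needed to define $\xi_A$. We in fact compute the whole series $\Phi_\rho(\xi_A)$ in terms of the dual $X_\rho$ of the $\rho$-twisted Selmer group over $F^\cyc$ (Theorem \ref{thm:akashi}). Stated for Akashi series, that formula allows $p$-torsion in $G$ and needs only cyclotomic torsion hypotheses.

We call a torsion Iwasawa module \emph{semisimple at $T=0$} if none of its elementary divisors is divisible by $T^2$. For $X_\rho$ this is a weak form of Greenberg's conjecture (\cite[Conjecture 1.12]{G99}, \cite[Conjectures 4.4 and 6.4]{Lim}). We normalize $\log_p$ by $\log_pp=0$.

\begin{theorem}\label{thm:B}
In the setting of Theorem \ref{thm:A}, the equality
\[ \ord_{T=0}\big(\Phi_\rho(\xi_A)\big)=s_{A,\rho}+e(\rho) \]
implies that $X_\rho$ is semisimple at $T=0$. The converse holds in each of the following cases.
\begin{enumerate}
\item[$(a)$] $m(\rho)=0$; for instance, $A$ has potentially good reduction above $p$.
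\item[$(b)$] $m(\rho)=1$ and $\rho$ is orthogonal.
\item[$(c)$] $A$ is an elliptic curve, and $\log_pN_{F_v/\Qp}(q_v)\neq0$ whenever $m_v(\rho)\neq0$. This is automatic if $j(A)\in\Q$.
\end{enumerate}
Finally, let $A$ be an elliptic curve with totally real $j$-invariant. If $X(A/L^\cyc)$ is torsion and semisimple at $T=0$ for all finite extensions $L/F$, then the equality holds for every $\rho$.
\end{theorem}

For elliptic curves over $\Q$, all the auxiliary hypotheses of \cite{Lim} are thus removed, and semisimplicity at $T=0$ is both necessary and sufficient.

The earlier results suggest that the order of vanishing should always lie between $s_{A,\rho}$ and $s_{A,\rho}+m(\rho)$. This is false in both directions, as the following unconditional theorem shows.

\begin{theorem}\label{thm:C}
Let $p=3$ and let $E$ be the curve $y^2+xy=x^3+x$, which has split multiplicative reduction at $3$. Then $X(E/\Q(\mu_{3^\infty}))=0$. There exist strongly admissible extensions $F_\infty/F$, with a single prime above $3$ and with $X(E/F_\infty)\in\M_H(G)$, of each of the following kinds.
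\begin{enumerate}
\item[$(i)$] For any given $n\in\Z$: $F=\Q$, the field $F_\infty$ is pro-$3$ over $L=\Q(\mu_3)$, and $\ord_{T=0}\Phi_{\reg_L}(\xi_E)=n$.
\item[$(ii)$] $F=\Q$, $\dim G=3$, and $\ord_{T=0}\Phi_\one(\xi_E)=-1$.
\item[$(iii)$] For any given $d\geq1$: $F\subset\Q^\cyc$, $\dim H=d$, and
\[ \ord_{T=0}\Phi_\one(\xi_E)=1-2^{d-1},\qquad \ord_{T=0}\Phi_\omega(\xi_E)=2^{d-1}, \]
where $\omega$ is the quadratic character of $F(\mu_3)/F$.
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:e}, the dimension in (ii) is the smallest in which a pole can occur, and the local terms in (iii) are extremal.

We do not prove that $\delta_{A,\rho}$ always vanishes. By Theorem \ref{thm:A}, that assertion is a form of Schneider's non-degeneracy conjecture. Some cases in which no semisimplicity hypothesis is needed are given in Corollaries \ref{cor:small} and \ref{cor:FT}.

The paper is arranged as follows. Section \ref{sec:alg} computes Akashi series of modules of finite type over $\Zp$. Section \ref{sec:loc} applies this to abelian varieties over local fields. Section \ref{sec:sel} treats Selmer groups, first over $F^\cyc$ and then over $F_\infty$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:ex}.

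\section{Algebraic preliminaries}\label{sec:alg}

In this section, $G$ is a compact $p$-adic Lie group and $H$ is a closed normal subgroup with $\Ga=G/H\cong\Zp$. Let $\Op$ be the ring of integers of a finite extension $\mK$ of $\Qp$. Fix a topological generator $\ga$ of $\Ga$, and put $T=\ga-1$ and $\La=\Op\ps{\Ga}=\Op\ps{T}$. An Artin representation $\rho$ acts on a non-zero free $\Op$-module $W_\rho$, and $\hat\rho$ is its contragredient. Pontryagin duals carry the contragredient action. Equalities between characteristic series are understood modulo $\La^\times$.

\subsection{Characteristic elements and Akashi series}\label{sub:char}

For a cofinitely generated cotorsion $\La$-module $N$, write $c(N)=\ch_\La(N^\vee)$. If $N$ is a discrete torsion $\Op$-module with an action of $G$, the Akashi series \cite{CSS} of $N^\vee$ is
\[ \Ak_H(N^\vee)=\prod_{i\geq0}c\big(H^i(H,N)\big)^{(-1)^i}, \]
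provided that every factor is defined and almost all the groups $H^i(H,N)$ are finite.

The category $\M_H(G)$ consists of the finitely generated $\Zp\ps{G}$-modules $M$ for which $M/M[p^\infty]$ is finitely generated over $\Zp\ps{H}$. These are the finitely generated torsion modules for an Ore set $\Sigma^*$. Suppose that $G$ has no $p$-torsion. Then the boundary map
\[ \partial\colon K_1(\Zp\ps{G}_{\Sigma^*})\longrightarrow K_0(\M_H(G)) \]
is onto \cite[Proposition 3.4]{CF+}. As in \cite{CF+}, a characteristic element of $M$ is any $\xi_M$ with $\partial\xi_M=[M]$. The map $g\mapsto\rho(g)\ot gH$ induces a homomorphism $\Phi_\rho$ from this $K_1$-group to $\mathrm{Frac}(\La)^\times$, and by \cite[Lemma 3.7]{CF+},
\begin{equation}\label{eq:PhiAk}
 \Phi_\rho(\xi_M)=\Ak_H(M\ot_{\Zp}W_{\hat\rho}).
\end{equation}

\subsection{Modules of finite type over $\Zp$}

Representations are continuous and finite dimensional over $\Qp$ or $\mK$. If $U$ is a representation of a profinite group which is given with a surjection onto $\Ga$, put
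\[ P_\Ga(U)=\prod_\kappa\big(\ga-\kappa(\ga)^{-1}\big)^{[U:\kappa]}\in\La, \]
where $\kappa$ runs over the continuous characters $\Ga\to\overline{\Q}_p^\times$. Then $\ord_{T=0}P_\Ga(U)=[U:\one]$. We extend $P_\Ga$ multiplicatively to virtual representations, that is, to the Grothendieck group for short exact sequences. A virtual representation with zero trace is zero.

Let $\h$ be the Lie algebra of $H$, and put
\[ \lambda(\h)=\sum_{i\geq0}(-1)^i\wedge^i\h^*. \]
The trace of $g\in G$ on $\lambda(\h)$ is $\det(1-\Ad(g)^{-1}\,|\,\h)$. The passage to Lie algebra cohomology in the next proof is familiar from work on Euler characteristics \cite{CSW,To}.

\begin{proposition}\label{prop:lie}
Let $N$ be a discrete $G$-module which is cofinitely generated over $\Op$, and let $U$ be its rational Tate module. Then $\Ak_H(N^\vee)=P_\Ga(\lambda(\h)\ot U)$.
\end{proposition}

\begin{proof}
The module $H^i(H,N)$ is cofinitely generated over $\Op$, with rational Tate module $H^i(H,U)$. Hence $c(H^i(H,N))=P_\Ga(H^i(H,U))$. By Lazard's theorem \cite[V.2.4.10]{La}, the group $H$ acts on $H^i(\h,U)$ through a finite quotient, and there is a natural isomorphism $H^i(H,U)\cong H^i(\h,U)^H$. In particular $H^i(H,N)$ is finite for $i>\dim H$.

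The sum of the non-trivial $H$-isotypic components of $H^i(\h,U)$ is $G$-stable, and has no Jordan--H\"older factor on which $H$ acts trivially. Therefore $P_\Ga(H^i(H,U))=P_\Ga(H^i(\h,U))$. Finally, the spaces $H^i(\h,U)$ are the cohomology of the Chevalley--Eilenberg complex $\wedge^\bullet\h^*\ot U$. This is a complex of representations of $G$, so their alternating sum is $\lambda(\h)\ot U$.
\end{proof}

The following lemma replaces the finiteness hypotheses of \cite{Lim}.

\begin{lemma}\label{lem:vanish}
Let $U$ be a representation of $G$, no Jordan--H\"older factor of which is trivial on an open subgroup of $H$. Then $\lambda(\h)\ot U=0$.
\end{lemma}

\begin{proof}
We may assume that $U$ is irreducible. It suffices to show that $\tr(g|U)=0$ whenever $1-\Ad(g)$ is invertible on $\h$. For such a $g$, the analytic map $H\to H$, $x\mapsto xgx^{-1}g^{-1}$, has invertible derivative at the identity. Its image therefore contains an open subgroup $H_0$ of $H$, which we may take to be normal in $G$. Thus $hg$ is conjugate to $g$ for every $h\in H_0$.

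By Clifford's theorem, $U$ is semisimple over $H_0$. The subspace $U^{H_0}$ is $G$-stable, and so is zero by hypothesis. The image of $\mK[H_0]$ in $\End(U)$ is a semisimple algebra. The image of the augmentation ideal is a two-sided ideal of it which kills no simple submodule of $U$, and hence is the whole algebra. So $1=\sum_ha_h(h-1)$ on $U$ for some finite sum over $H_0$, and
\[ \tr(g|U)=\sum_ha_h\big(\tr(hg|U)-\tr(g|U)\big)=0.\qedhere \]
\end{proof}

\section{Abelian varieties over local fields}\label{sec:loc}

Let $K$ be a finite extension of $\Q_\ell$, let $A/K$ be an abelian variety, and put $V=V_pA$. Let $K_\infty/K$ be a $p$-adic Lie extension containing $K^\cyc$. In this section we write $\Ga=\Gal(K^\cyc/K)$ and $\mH=\Gal(K_\infty/K^\cyc)$, and $\h$ is the Lie algebra of $\mH$. Let $\rho$ be an Artin representation of $\Gal(K_\infty/K)$. For a Galois module $N$, we write $N_\rho=N\ot_{\Zp}W_\rho$, and $N(\mL)$ for the invariants over a field $\mL$.

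\subsection{Residue characteristic $p$}

Suppose that $\ell=p$. Choose a finite Galois extension $K'/K$ over which $A$ has semistable reduction with split toric part, and let $\widetilde A$ be the abelian part of the reduction. The rational Tate module $V^+$ of the formal group of $A/K'$ is a $G_K$-stable subspace of $V$. Put $V^-=V/V^+$, and let $D$ be the corresponding quotient of $A_{p^\infty}$.

The representation $V^-$ is unramified over $K'$. It is an extension of $Y$ by $Z=V_p\widetilde A$, where $Y$ is the period lattice tensored with $\Qp$, on which $G_{K'}$ acts trivially (see \cite{SGA} and \cite[\S4]{CG}). The Frobenius eigenvalues on $Z$ are Weil numbers of weight one, so none is a root of unity. It follows that
\[ V^-=Y\oplus Z \]
as representations of $G_K$. Since finite extensions of $K^\cyc$ have finite residue fields, it also follows that no Jordan--H\"older factor of $Z$ is trivial on an open subgroup of $G_{K^\cyc}$.

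We have $\dim V^-\leq\dim A$. Equality holds exactly when $\widetilde A$ is ordinary, and we then call $A$ \emph{potentially ordinary}. In that case $V^+$ is the exact annihilator of the corresponding subspace for the dual variety $A^t$.

We use two results of Coates and Greenberg \cite[Propositions 4.3, 4.5 and 4.8]{CG}. First, $H^1(\mL,A)_{p^\infty}\cong H^1(\mL,D)$ for every algebraic extension $\mL$ of $K^\cyc$. Second, if $A$ is potentially ordinary and $L/K$ is finite, the Kummer image in $H^1(L,V)$ is the kernel of the map to $H^1(L,V^-)$.

\begin{lemma}\label{lem:p}
We have
\[ \prod_{i\geq1}c\big(H^i(\mH,D_\rho(K_\infty))\big)^{(-1)^{i-1}}=\prod_{i\geq1}P_\Ga(\wedge^i\h^*\ot Y_\rho)^{(-1)^{i-1}}. \]
\end{lemma}

\begin{proof}
The rational Tate module of $D_\rho(K_\infty)$ is $Y(K_\infty)_\rho\oplus Z(K_\infty)_\rho$. By Lemma \ref{lem:vanish}, $\lambda(\h)\ot Z(K_\infty)=0$. Proposition \ref{prop:lie} therefore gives
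\[ \prod_{i\geq0}c\big(H^i(\mH,D_\rho(K_\infty))\big)^{(-1)^i}=P_\Ga\big(\lambda(\h)\ot Y(K_\infty)_\rho\big). \]
As $Y$ has finite image, $Y/Y(K_\infty)$ has no trivial constituent over $K_\infty$. Since $G_{K_\infty}$ acts trivially on $\h$ and on $W_\rho$, we may replace $Y(K_\infty)$ by $Y$ on the right. The factor with $i=0$ on the left is $P_\Ga(V^-_\rho(K^\cyc))=P_\Ga(Y_\rho)$. It cancels the factor with $i=0$ on the right.
\end{proof}

\subsection{Residue characteristic different from $p$}

\begin{lemma}\label{lem:l}
Suppose that $\ell\neq p$, and put $B=(A_{p^\infty})_\rho$.
\begin{enumerate}
\item[$(i)$] For all $i$, we have $H^i(K,V_\rho)=0$, and $c(H^i(K^\cyc,B))$ does not vanish at $T=0$.
\item[$(ii)$] The product $\prod_{i\geq1}c(H^i(\mH,B(K_\infty)))^{(-1)^{i-1}}$ equals $c(H^1(K^\cyc,B))$ if $\mH$ is infinite, and equals $1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
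(i) The torsion of $A$ and of $A^t$ over a finite extension of $K$ is finite. So $H^0(K,V_\rho)=0$, and $H^2(K,V_\rho)=0$ by duality. The Euler characteristic formula gives $H^1(K,V_\rho)=0$. Thus $H^i(K,B)$ is finite, and so is its quotient $H^i(K^\cyc,B)^\Ga$.

(ii) If $\mH$ is finite, all the groups in the product are finite. The Sylow $p$-subgroups of $G_{K^\cyc}$ are isomorphic to $\Zp$. Hence, if $\mH$ is infinite, $G_{K_\infty}$ has order prime to $p$. Then $H^i(\mH,B(K_\infty))=H^i(K^\cyc,B)$, and this vanishes for $i\geq2$.
\end{proof}

\section{Selmer groups over $p$-adic Lie extensions}\label{sec:sel}

Let $A$ be an abelian variety of dimension $g$ over a number field $F$, and let $\rho$ be an Artin representation of $G_F$. Fix a finite set $S$ of places containing those above $p\infty$, the bad primes of $A$, and the primes which ramify in $\rho$ or in the extensions under discussion. Let $S_f$ be the set of finite primes in $S$. For $\mL/F$ unramified outside $S$, let $G_S(\mL)$ be the Galois group over $\mL$ of the maximal extension of $F$ unramified outside $S$. Fix a prime of $\overline F$ above each $v\in S_f$. Its decomposition group $\Ga_v$ is open in $\Ga=\Gal(F^\cyc/F)$, so $\Op\ps{\Ga_v}\subseteq\La$.

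Put $B=(A_{p^\infty})_\rho$. Let $B_v=(D_v)_\rho$ if $v\mid p$, and $B_v=B$ for the other $v\in S_f$. For a finite extension $\mL$ of $F^\cyc$, put $J_v(\mL)=\bigoplus_{w|v}H^1(\mL_w,B_v)$; for an infinite extension, take the direct limit. Define $\Sel_\rho(\mL)$ to be the kernel of
\begin{equation}\label{eq:loc}
 H^1(G_S(\mL),B)\longrightarrow\bigoplus_{v\in S_f}J_v(\mL),
\end{equation}
and put $X_\rho=\Sel_\rho(F^\cyc)^\vee$. By the first result of Coates and Greenberg, $\Sel_\rho(\mL)^\vee=X(A/\mL)\ot W_{\hat\rho}$ when $\rho$ is trivial over $\mL$. If $\rho$ factors through a finite group $\Gal(L/F)$, restriction and corestriction therefore give
\begin{equation}\label{eq:descent}
 X_\rho\ot\Qp\cong\big(X(A/L^\cyc)\ot W_{\hat\rho}\ot\Qp\big)_{\Gal(L^\cyc/F^\cyc)}.
\end{equation}
Consequently, if $X(A/L^\cyc)$ is torsion, so is $X_\rho$. If it is also semisimple at $T=0$, so is $X_\rho$, because a unipotent operator of finite order is trivial.

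\subsection{Cyclotomic $\Zp$-extension}

The results of this subsection are essentially known (see \cite{G89}, \cite[Chapter 11]{Ne} and \cite{BV}). We derive them in the form that we need.

\begin{lemma}\label{lem:surj}
Suppose that $X_\rho$ is $\La$-torsion. Then $A$ is potentially ordinary at every $v\mid p$, the group $H^2(G_S(F^\cyc),B)$ is zero, and \eqref{eq:loc} is onto for $\mL=F^\cyc$.
\end{lemma}

\begin{proof}
Write $H^i=H^i(G_S(F^\cyc),B)$. By \cite[Propositions 1--4]{G89}, the module $H^2$ is $\La$-cofree, and
\[ \corank_\La H^1-\corank_\La H^2=g[F:\Q]\dim\rho. \]
By the same results, $J_v(F^\cyc)$ has corank $[F_v:\Qp]\dim V_v^-\dim\rho$ if $v\mid p$, and corank $0$ otherwise. The kernel of \eqref{eq:loc} is cotorsion and $\dim V_v^-\leq g$. Hence $\dim V_v^-=g$ for all $v\mid p$, the group $H^2$ vanishes, and the cokernel of \eqref{eq:loc} is cotorsion.

By the Poitou--Tate sequence, the dual of this cokernel embeds in the first Iwasawa cohomology group of $\Hom(B,\mu_{p^\infty})\cong T_pA^t\ot W_{\hat\rho}$. By Ribet's theorem \cite{Ri}, $A^t(L^\cyc)_{p^\infty}$ is finite for every finite extension $L/F$. This Iwasawa cohomology group is therefore $\La$-torsion-free (see \cite{Ja}), and the cokernel is zero.
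\end{proof}

In the rest of this subsection and in the next, we assume that $X_\rho$ is torsion. Let $R$ be the localization of $\La$ at $(T)$; it is a discrete valuation ring with residue field $\mK$. Put $X_{\rho,R}=X_\rho\ot_\La R$. Semisimplicity at $T=0$ means that $TX_{\rho,R}=0$.

Put $V'_\rho=V_pA^t\ot W_{\hat\rho}$. For $U=V_\rho$ or $V'_\rho$, let $\tH^i_f(U)$ be the cohomology of the Selmer complex
\[ \mathrm{Cone}\Big(R\Ga(G_S(F),U)\longrightarrow\bigoplus_{v|p}R\Ga(F_v,U_v^-)\Big)[-1]. \]
By Lemma \ref{lem:l}(i), the choice of local conditions away from $p$ is immaterial. There is an exact sequence
\[ 0\to\bigoplus_{v|p}H^0(F_v,V^-_{v,\rho})\to\tH^1_f(V_\rho)\to H^1_f(V_\rho)\to0, \]
where $H^1_f(V_\rho)$ is the kernel of $H^1(G_S(F),V_\rho)\to\bigoplus_{v|p}H^1(F_v,V^-_{v,\rho})$. By the second result of Coates and Greenberg, applied over a field trivializing $\rho$, this kernel has dimension $s_{A,\rho}$. So the extended Selmer group $\tH^1_f(V_\rho)$ has dimension $s_{A,\rho}+m(\rho)$.

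Let $C$ be the corresponding Iwasawa-theoretic Selmer complex of $T_pA^t\ot W_{\hat\rho}$ over $F^\cyc$, tensored with $R$, and put $\tX=H^2(C)$. We quote the following from Nekov\'a\v r \cite[\S\S6.3, 8.9, 8.10, 9.6 and 10.3]{Ne}.
\begin{enumerate}
\item[(N1)] The complex $C$ is perfect, and $C\ot^{\mathbf L}_RR/T$ has cohomology $\tH^i_f(V'_\rho)$. This space is dual to $\tH^{3-i}_f(V_\rho)$.
\item[(N2)] We have $\tX\cong\widetilde S^\vee\ot_\La R$, where $\widetilde S$ lies in an exact sequence
\[ B(F^\cyc)\to\bigoplus_{v\in S_f}\bigoplus_{w|v}B_v(F^\cyc_w)\to\widetilde S\to\Sel_\rho(F^\cyc)\to0. \]
\item[(N3)] Suppose that $V_\rho$ has a non-degenerate alternating equivariant pairing with values in $\mK(1)$, for which the spaces $V^+_{v,\rho}$ are maximal isotropic. Then $\tX$ has a non-degenerate pairing with values in $\mathrm{Frac}(R)/R$ which is skew-Hermitian for the involution $\ga\mapsto\ga^{-1}$.
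\end{enumerate}
The Bockstein map $\tH^1_f(V'_\rho)\to\tH^2_f(V'_\rho)$ of $C$ and the duality in (N1) define a pairing
\begin{equation}\label{eq:height}
 \tH^1_f(V'_\rho)\times\tH^1_f(V_\rho)\longrightarrow\mK.
\end{equation}
Up to a non-zero scalar, this is the cyclotomic height pairing of \cite[\S11.1]{Ne}. It generalizes the pairings of Schneider \cite{Sch} and of Mazur, Tate and Teitelbaum \cite{MTT}; see \cite[\S\S11.3--11.4]{Ne}. We define
\[ \delta_{A,\rho}=\dim_\mK T\tX. \]

\begin{proposition}\label{prop:cyc}
The following statements hold.
\begin{enumerate}
\item[$(i)$] $\ord_{T=0}\ch_\La(X_\rho)=s_{A,\rho}+\delta_{A,\rho}$.
\item[$(ii)$] $\delta_{A,\rho}=0$ if and only if \eqref{eq:height} is non-degenerate.
\item[$(iii)$] If $\rho$ is orthogonal, then $\delta_{A,\rho}$ is even.
\item[$(iv)$] If $\delta_{A,\rho}=0$, then $TX_{\rho,R}=0$. If $TX_{\rho,R}=0$, then $\delta_{A,\rho}\leq m(\rho)$.
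\end{enumerate}
\end{proposition}

\begin{proof}
Dualize the sequence in (N2) and tensor with $R$. The group $B(F^\cyc)$ is finite, and the terms with $v\nmid p$ disappear by Lemma \ref{lem:l}(i). For $v\mid p$, the rational Tate module of $B_v(F_v^\cyc)$ is $Y_{v,\rho}(F_v^\cyc)$, on which $\Ga_v$ acts through a finite quotient. We obtain an exact sequence
\begin{equation}\label{eq:ext}
 0\to X_{\rho,R}\to\tX\to(R/T)^{m(\rho)}\to0.
\end{equation}
In particular $\tX$ has finite length.

The groups $\tH^0_f(V_\rho)$ and $\tH^0_f(V'_\rho)$ vanish. By (N1), $C\ot^{\mathbf L}R/T$ has cohomology only in degrees $1$ and $2$, and the dimension in degree $2$ is $n=s_{A,\rho}+m(\rho)$. Its Euler characteristic is zero by Tate's formulae, since $A$ is potentially ordinary above $p$. So $C$ is represented by a complex $R^n\to R^n$ in degrees $1$ and $2$ whose differential has the form $TM$, with $M$ a matrix over $R$. The Bockstein map is $M$ modulo $T$, and $T\tX\cong\coker M$. This proves (ii). It also shows that $\dim\tX=n+\delta_{A,\rho}$, which with \eqref{eq:ext} gives (i).

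For (iii), a polarization of $A$ and an invariant symmetric form on $\rho$ put us in the situation of (N3). The uniformizer $t=\ga-\ga^{-1}$ is negated by the involution. Let $b(x,y)$ be the coefficient of $t^{-1}$ in the pairing of $x$ and $y$. Then $b$ is a non-degenerate symmetric $\mK$-bilinear form on $\tX$, and $b(tx,y)=-b(x,ty)$. The form $b(tx,y)$ is thus alternating. Its rank, which is $\dim t\tX=\delta_{A,\rho}$, is therefore even.

The first claim in (iv) is clear from \eqref{eq:ext}. For the second, if $T$ kills $X_{\rho,R}$, then $T\tX$ is a quotient of $\tX/X_{\rho,R}$.
\end{proof}

\subsection{Tate periods and semisimplicity}

Let $\chi$ be the cyclotomic character. For $v\mid p$, the kernel of restriction from $H^1(F_v,V^-_{v,\rho})$ to $F_v^\cyc$ is
\[ N_v=H^1\big(\Ga_v,Y_{v,\rho}(F_v^\cyc)\big)=\{\,y\cup\log_p\chi: y\in Y_{v,\rho}(F_v)\,\}. \]
It has dimension $m_v(\rho)$. Let $\mS_\rho$ be the space of classes in $H^1(G_S(F),V_\rho)$ whose image in $H^1(F_v,V^-_{v,\rho})$ lies in $N_v$ for every $v\mid p$. The map $H^1(G_S(F),B)\to H^1(G_S(F^\cyc),B)^\Ga$ is onto with finite kernel. In view of Lemma \ref{lem:l}(i), $\mS_\rho$ is therefore the rational Tate module of $\Sel_\rho(F^\cyc)^\Ga$, so that
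\begin{equation}\label{eq:S}
 \dim\mS_\rho=\dim X_{\rho,R}/TX_{\rho,R}.
\end{equation}

Suppose that $A$ is an elliptic curve and $Y_v\neq0$. Over $F_v$, the representation $V$ is the twist by $Y_v$ of the Kummer extension attached to $q_v$. By local class field theory, the connecting map
\begin{equation}\label{eq:connect}
 H^1(F_v,V^-_{v,\rho})\longrightarrow H^2(F_v,V^+_{v,\rho})\cong Y_{v,\rho}(F_v)
\end{equation}
sends $y\cup\log_p\chi$ to $\pm\log_pN_{F_v/\Qp}(q_v)\,y$ (compare \cite[\S3]{G99}).

\begin{lemma}\label{lem:control}
In cases $(a)$ and $(c)$ of Theorem \ref{thm:B}, we have $\dim X_{\rho,R}/TX_{\rho,R}=s_{A,\rho}$ and $\dim TX_{\rho,R}=\delta_{A,\rho}$.
\end{lemma}

\begin{proof}
For each $v\mid p$, either $N_v=0$ or \eqref{eq:connect} is injective on $N_v$. So $N_v$ meets the image of $H^1(F_v,V_\rho)$ trivially, and $\mS_\rho=H^1_f(V_\rho)$. Now use \eqref{eq:S} and Proposition \ref{prop:cyc}(i).
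\end{proof}

If the $j$-invariant lies in $\Qp\subseteq F_v$, then so does $q_v$. It is transcendental by \cite{BDGP}, and hence $\log_pN_{F_v/\Qp}(q_v)\neq0$. In general this non-vanishing is a conjecture. For totally real $j$, we now show that it follows from the semisimplicity conjecture.

\begin{proposition}\label{prop:real}
Let $E/F$ be an elliptic curve whose $j$-invariant is totally real. Suppose that $X(E/L^\cyc)$ is torsion and semisimple at $T=0$ for every finite extension $L/F$. Then $\log_pN_{F_v/\Qp}(q_v)\neq0$ for every $v\mid p$ at which $j$ is not integral.
\end{proposition}

\begin{proof}
By \eqref{eq:descent}, the hypothesis is inherited by every elliptic curve with the same $j$-invariant over any number field. Suppose that the conclusion fails at $v$. Choose a curve over $\Q(j)$ with invariant $j$. By potential modularity \cite{Wi}, it becomes modular over a totally real extension $F'$. Let $w$ be a prime of $F'$ inducing the same prime of $\Q(j)$ as $v$. The Tate period lies in the completion of $\Q(j)$, so $\log_pN_{F'_w/\Qp}(q_w)=0$.

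Choose a quadratic twist $E'/F'$ which is split multiplicative at $w$ and at no other prime above $p$. We may assume that its root number is $+1$. Indeed, the sign is changed by twisting by a quadratic character which is trivial at the bad primes and the primes above $p$, and non-trivial at exactly one real place. By Friedberg and Hoffstein \cite[Theorem B]{FH}, after a further twist which is trivial above $p$, we have $L(E'/F',1)\neq0$. As $w$ divides the conductor exactly once, the Mordell--Weil and Tate--Shafarevich groups of $E'/F'$ are finite by Zhang \cite[Theorem A]{Zh}.

For $E'/F'$ and the trivial representation we thus have $s_{E',\one}=0$ and $m(\one)=1$. Proposition \ref{prop:cyc}(iii) and (iv) give $\delta_{E',\one}=0$. Hence $X_{\one,R}=0$, and $\mS_\one=0$ by \eqref{eq:S}.

On the other hand, \eqref{eq:connect} kills $\log_p\chi$, which therefore lifts to a class $z\in H^1(F'_w,V_pE')$. Since the Selmer group of $E'/F'$ is finite, Poitou--Tate duality provides a global class which agrees with $z$ modulo the Kummer image at $w$, and lies in the Kummer image at every other prime. This is a non-zero element of $\mS_\one$, a contradiction.
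\end{proof}

\subsection{Akashi series of Selmer groups}

Let $F_\infty/F$ be admissible, and let $S'$ be the set of primes $v\nmid p$ for which $H_v$ is infinite. The descent argument below is the standard one (\cite{CSS}, \cite{Ze}, \cite[Proposition 4.11]{Lim}). What is new is the evaluation of the error terms.

\begin{theorem}\label{thm:akashi}
Suppose that $X(A/L^\cyc)$ is torsion for every finite extension $L$ of $F$ in $F_\infty$. Then for every Artin representation $\rho$ of $G$, the series $\Ak_H\big(X(A/F_\infty)\ot W_{\hat\rho}\big)$ is defined, and equals
\[ \ch_\La(X_\rho)\prod_{v\in S'}c\big(J_v(F^\cyc)\big)\prod_{v|p}\prod_{i\geq1}P_{\Ga_v}\big(\wedge^i\h_v^*\ot Y_v\ot\rho\big)^{(-1)^{i-1}}. \]
Its order at $T=0$ is $s_{A,\rho}+e(\rho)+\delta_{A,\rho}$.
\end{theorem}

\begin{proof}
By \eqref{eq:descent}, Lemma \ref{lem:surj} applies over every finite extension of $F$ in $F_\infty$. Passing to the limit, we find that $H^2(G_S(\mL),B)=0$ and that \eqref{eq:loc} is onto, both for $\mL=F^\cyc$ and for $\mL=F_\infty$.

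Write $\mathcal W=H^1(G_S(F_\infty),B)$ and $\mathcal J=\bigoplus_vJ_v(F_\infty)$. Let $\alpha$, $\beta$ and $r$ be the restriction maps from the groups over $F^\cyc$ to the $H$-invariants of $\Sel_\rho(F_\infty)$, $\mathcal W$ and $\mathcal J$ respectively. The snake lemma and the long exact sequence of $H$-cohomology give an exact sequence
\begin{multline*}
0\to\ker\alpha\to\ker\beta\to\ker r\to\coker\alpha\to\coker\beta\to\coker r\\
\to H^1(H,\Sel_\rho(F_\infty))\to H^1(H,\mathcal W)\to H^1(H,\mathcal J)\to\cdots.
\end{multline*}
Put
\[ \mathcal G^i=H^i(H,B(F_\infty)),\qquad \mathcal E^i=\bigoplus_{v\in S_f}\Ind_{\Ga_v}^\Ga H^i\big(H_v,B_v(F_{\infty,v})\big). \]
These are cofinitely generated over $\Op$, and finite for $i>\dim H$. Over $F^\cyc$ and $F_\infty$, the global cohomology of $B$ and the local cohomology of $B_v$ vanish in degrees at least $2$. The Hochschild--Serre spectral sequence and Shapiro's lemma therefore give, for $i\geq1$,
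\begin{align*}
\ker\beta&=\mathcal G^1,&\coker\beta&=\mathcal G^2,&H^i(H,\mathcal W)&=\mathcal G^{i+2},\\
\ker r&=\mathcal E^1,&\coker r&=\mathcal E^2,&H^i(H,\mathcal J)&=\mathcal E^{i+2}.
\end{align*}
So the Akashi series is defined, and by multiplicativity it equals
\[ \ch_\La(X_\rho)\prod_{i\geq1}c(\mathcal G^i)^{(-1)^i}\prod_{i\geq1}c(\mathcal E^i)^{(-1)^{i-1}}. \]

Since $\mathcal G^0$ is finite, Proposition \ref{prop:lie} shows that the first product is $P_\Ga(\lambda(\h)\ot V(F_\infty)_\rho)$. By Faltings's theorem, $V$ is semisimple. A Jordan--H\"older factor of $V(F_\infty)$ which is trivial on an open subgroup of $H$ would thus give infinitely many torsion points over a finite extension of $F^\cyc$, contrary to \cite{Ri}. By Lemma \ref{lem:vanish}, the first product is $1$.

Induction from $\Ga_v$ to $\Ga$ preserves characteristic series. The second product is therefore evaluated by Lemmas \ref{lem:p} and \ref{lem:l}(ii), and the formula follows.

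The factors at $v\in S'$ do not vanish at $T=0$, by Lemma \ref{lem:l}(i). If $\ga_v=\ga^{p^a}$ generates $\Ga_v$, then $\ga_v-\kappa(\ga_v)^{-1}$ has a simple zero at $T=0$ when $\kappa=\one$, and no zero there otherwise. So the factor at $v\mid p$ has order $e_v(\rho)$. The last assertion now follows from Proposition \ref{prop:cyc}(i).
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The order of vanishing}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $L$ be a finite extension of $F$ in $F_\infty$, and put $H_L=\Gal(F_\infty/L^\cyc)$. As $X(A/F_\infty)\in\M_H(G)$, the space $X(A/F_\infty)_{H_L}\ot\Qp$ is finite dimensional. The kernel of $\Sel(A/L^\cyc)\to\Sel(A/F_\infty)^{H_L}$ lies in $H^1(H_L,A_{p^\infty}(F_\infty))$, which is cofinitely generated over $\Zp$. Hence $X(A/L^\cyc)$ is torsion. The theorem follows from \eqref{eq:PhiAk}, Theorem \ref{thm:akashi} and Proposition \ref{prop:cyc}.
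\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The equality says that $\delta_{A,\rho}=0$. This implies semisimplicity at $T=0$ by Proposition \ref{prop:cyc}(iv). The converse follows from Lemma \ref{lem:control} in cases (a) and (c), and from Proposition \ref{prop:cyc}(iii) and (iv) in case (b). In the final assertion, $X_\rho$ is semisimple at $T=0$ by \eqref{eq:descent}, and we are in case (c) by Proposition \ref{prop:real}.
\end{proof}

When the order of vanishing is small, no semisimplicity hypothesis is required.

\begin{corollary}\label{cor:small}
Assume $(a)$ or $(c)$ of Theorem \ref{thm:B}, and put $r=\ord_{T=0}\Phi_\rho(\xi_A)-e(\rho)$. Then $r=s_{A,\rho}$ if $s_{A,\rho}=0$, or if $r\leq1$, or if $\rho$ is orthogonal and $r\leq2$.
\end{corollary}

\begin{proof}
If $s_{A,\rho}=0$, then $X_{\rho,R}=0$ by Lemma \ref{lem:control} and Nakayama's lemma, so $r=0$. Otherwise $0\leq\delta_{A,\rho}\leq r-1$, and $\delta_{A,\rho}$ is even if $\rho$ is orthogonal.
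\end{proof}

\subsection{The local term}

Let $G_v\subseteq G$ be the decomposition group at $v\mid p$, and put $d_v=\dim\h_v$.

\begin{proposition}\label{prop:e}
The following statements hold for every $\rho$.
\begin{enumerate}
\item[$(i)$] If every element of $G_v$ has the eigenvalue $1$ on $\h_v$, then $e_v(\rho)=m_v(\rho)$. This is the case if $G_v$ has a quotient $H'\times\Ga_v$ in which the image $H'$ of $H_v$ is a non-trivial torsion-free pro-$p$ group.
\item[$(ii)$] If the Jordan--H\"older factors of $\h_v$ over some finite extension of $F_v$ are positive powers of $\chi$, then $e_v(\rho)=0$.
\item[$(iii)$] If $d_v\leq1$, then $e_v(\rho)\geq0$. If $d_v\geq1$, then
\[ |e_v(\rho)-m_v(\rho)|\leq2^{d_v-1}\dim Y_v\dim\rho. \]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:e}, we have $m_v(\rho)-e_v(\rho)=[\lambda(\h_v)\ot Y_v\ot\rho:\one]$. In (i), $\lambda(\h_v)$ has zero trace. For the second statement of (i), an element $(h,\sigma)$ of $H'\times\Ga_v$ acts on the Lie algebra of $H'$ as $h$ does. If $h\neq1$, it fixes the Lie algebra of the closed subgroup generated by $h$, which is non-zero. In (ii), the Jordan--H\"older factors of $\wedge^i\h_v^*\ot Y_v\ot\rho$, for $i\geq1$, are negative powers of $\chi$ over a finite extension. The first claim of (iii) is clear from \eqref{eq:e}. The second holds because the even and the odd exterior powers of $\h_v^*$ each have total dimension $2^{d_v-1}$.
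\end{proof}

\begin{remark}
Let $E$ be an elliptic curve.

(1) For good ordinary reduction, $m(\rho)=e(\rho)=0$. Theorem \ref{thm:B}(a) then gives \cite[Theorem 6.5]{Lim} without its finiteness hypotheses (c) and (d).

(2) If $F_\infty$ is $F(E_{p^\infty})$ or a multi-False-Tate extension, then (ii) applies at every $v$ with $Y_v\neq0$, so $e(\rho)=0$. For $E/\Q$, the formula $\ord_{T=0}\Phi_\rho(\xi_E)=s_{E,\rho}$ is then equivalent to semisimplicity at $T=0$, for every $\rho$. This contains \cite[Theorem 6.7]{Lim}.

(3) By Frobenius reciprocity, $e(\reg_L)=\sum_{w|p}e_w(\one)$, where the terms on the right are formed over the base field $L$. Conditions (I) and (II) of \cite[Definition 5.1]{Lim} fall under (i) and (ii), and we recover \cite[Theorem 5.3]{Lim}. In doing so we take the direct factor in (I) to be torsion-free. We also count primes in $L$, as in \cite{Ze}, rather than in $L^\cyc$.
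\end{remark}

\section{Examples}\label{sec:ex}

\subsection{False-Tate extensions}

Let $a>1$ be an integer free of $p$-th powers. Put $F_\infty=\Q(\mu_{p^\infty},\sqrt[p^\infty]{a})$ and $H'=\Gal(F_\infty/\Q(\mu_{p^\infty}))$. Let $\rho_n$ be the representation of $G=\Gal(F_\infty/\Q)$ induced from a faithful character of $\Gal(\Q(\mu_{p^n},\sqrt[p^n]{a})/\Q(\mu_{p^n}))$. It can be realized over $\Q$, so it is orthogonal. The invariant $\tau$ below was studied in \cite{CFKS}. The unconditional examples of \cite[\S7]{Lim} have $\tau=1$.

\begin{corollary}\label{cor:FT}
Let $E/\Q$ be an elliptic curve with $X=X(E/F_\infty)\in\M_H(G)$, and let $\tau$ be the $\Zp\ps{H'}$-rank of $X/X[p^\infty]$. If $\tau\leq2$, then $\ord_{T=0}\Phi_{\rho_n}(\xi_E)=s_{E,\rho_n}$ for every $n\geq1$.
\end{corollary}

\begin{proof}
Since $\dim H=1$, Theorem \ref{thm:akashi} shows that $f=\Phi_{\rho_n}(\xi_E)$ lies in $\La$. The restriction of $\rho_n$ to $H$ is a sum of $p^{n-1}$ representations induced from characters of $H'$. By Shapiro's lemma, the number of zeros of $f$ in the open unit disc is
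\[ \sum_i(-1)^i\rank_\Op H_i(H,X\ot W_{\hat\rho_n})=p^{n-1}\tau. \]
Now $\rho_n$ is unchanged by twisting by a character of $\Ga$ of order dividing $p^{n-1}$. So $f$ has the same order at all the points $\zeta-1$ with $\zeta^{p^{n-1}}=1$, and $\ord_{T=0}f\leq\tau$. As $e(\rho_n)=0$, Corollary \ref{cor:small} applies.
\end{proof}

\subsection{Arbitrary orders of vanishing}

We first construct extensions with a prescribed adjoint representation.

\begin{lemma}\label{lem:build}
Let $p$ be a regular prime, let $F$ be a finite layer of $\Q^\cyc$, and put $L=F(\mu_p)$. Let $\theta_1,\dots,\theta_d\colon\Gal(L^\cyc/F)\to\Zp^\times$ be odd characters, none occurring more than $[F:\Q]$ times. Then there is a strongly admissible extension $F_\infty/F$ which contains $L^\cyc$, is pro-$p$ over $L$, is totally ramified at $p$, and has $\h\cong\theta_1\oplus\dots\oplus\theta_d$.
\end{lemma}

\begin{proof}
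Let $S_0$ be the set of places above $p\infty$. For an odd character $\theta$, the global Euler characteristic formula gives $\dim H^1(G_{S_0}(F),\Qp(\theta))\geq[F:\Q]$. Since $\theta\neq\one$, restriction embeds this space in the space of $\Gal(L^\cyc/F)$-equivariant homomorphisms $G_{S_0}(L^\cyc)\to\Qp(\theta)$. Eigenvectors for distinct characters are independent. So we can choose linearly independent equivariant homomorphisms $\phi_i\colon G_{S_0}(L^\cyc)\to\Qp(\theta_i)$.

The image of $(\phi_1,\dots,\phi_d)$ is a lattice in $\bigoplus_i\Qp(\theta_i)$. Let $F_\infty$ be the fixed field of its kernel. Then $\Gal(F_\infty/F)$ is an extension of a subgroup of $\Zp^\times$ by this lattice, and has no $p$-torsion. The field $L^\cyc=\Q(\mu_{p^\infty})$ has a single prime above $p$. As $p$ is regular, it has no non-trivial unramified abelian $p$-extension. Hence this prime is totally ramified in $F_\infty$.
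\end{proof}

From now on $p=3$, and $E$ is the curve $y^2+xy=x^3+x$. It has discriminant $-63$, conductor $21$ and $j$-invariant $47^3/63$.

\begin{lemma}\label{lem:21}
The curve $E$ has split multiplicative reduction at $3$, and $\Sel(E/\Q(\mu_{3^\infty}))=0$.
\end{lemma}

\begin{proof}
Modulo $3$, translating the singular point $(1,1)$ to the origin gives $y(y+x)=x^3$. So the reduction is split multiplicative. The Tate period lies in $j^{-1}(1+9\Z_3)$, and hence $q=9u$ with $u\equiv7/47^3\equiv2\pmod9$.

Put $L=\Q(\mu_3)$. The curve $E$ and its twist by $-3$ have conductors $21$ and $63$. Both have analytic rank $0$, and the analytic orders of their Tate--Shafarevich groups are prime to $3$ \cite{Cr}. The full Birch and Swinnerton-Dyer formula is known for curves of conductor less than $5000$ and analytic rank at most $1$ \cite{CM}. Hence $\Sel(E/L)=0$.

We claim that $H^1(L_w,E)_{3^\infty}\to H^1(L_w^\cyc,E)$ is injective for every prime $w$ of $L$. For $w\nmid3$, the order of the kernel is the $3$-part of the Tamagawa number \cite[Lemma 3.3 and the discussion after it]{G99}. This is $1$, since the reduction is good or of type $I_1$. For $w\mid3$, the group $H^1(L_w,E)_{3^\infty}$ consists of the homomorphisms $G_{L_w}\to\Q_3/\Z_3$ which vanish on the Artin symbol of $q$. The kernel consists of those which factor through $\Gal(L_w^\cyc/L_w)=1+3\Z_3$. The image of the Artin symbol in this group is $u^{\pm2}$, which is a generator because $u^2\equiv4\pmod9$. This proves the claim.

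Put $\Ga_L=\Gal(L^\cyc/L)$. The map $H^1(G_S(L),E_{3^\infty})\to H^1(G_S(L^\cyc),E_{3^\infty})^{\Ga_L}$ is onto. By the claim, so is $\Sel(E/L)\to\Sel(E/L^\cyc)^{\Ga_L}$. Thus $\Sel(E/L^\cyc)$ has no non-zero invariants under the pro-$3$ group $\Ga_L$, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $F$, $L$ and $F_\infty$ be as in Lemma \ref{lem:build}, and put $H'=\Gal(F_\infty/L^\cyc)$. By the snake lemma and inflation-restriction, the cokernel of $\Sel(E/L^\cyc)\to\Sel(E/F_\infty)^{H'}$ is cofinitely generated over $\Z_3$. Lemma \ref{lem:21} and Nakayama's lemma then show that $X(E/F_\infty)$ is finitely generated over $\Z_3\ps{H'}$, and so lies in $\M_H(G)$.

Let $\rho$ factor through $\Gal(L/F)$. Then $X_\rho\ot\Q_3=0$ by \eqref{eq:descent}, so $s_{E,\rho}=\delta_{E,\rho}=0$. At the prime $v$ above $3$ we have $G_v=G$ and $Y_v=\one$. Theorem \ref{thm:A} becomes
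\begin{equation}\label{eq:subsets}
 \ord_{T=0}\Phi_\rho(\xi_E)=\sum_{\emptyset\neq J\subseteq\{1,\dots,d\}}(-1)^{|J|-1}\Big[\rho:\prod_{i\in J}\theta_i\Big].
\end{equation}

(i) Write $\chi=\omega\langle\chi\rangle$. Take $F=\Q$, and use the characters $\omega\langle\chi\rangle^k$ with $k$ in a finite set $I\subset\Z$. For $\rho=\reg_L=\one\oplus\omega$, the right side of \eqref{eq:subsets} is the sum of $(-1)^{|J|-1}$ over the non-empty subsets $J\subseteq I$ with sum zero. The set $I=\{1\}$ gives the value $0$.

Let $n\geq1$ and $I_0=\{2n+1,\dots,4n\}$. Exactly $n$ subsets of $I_0$ have sum $6n+1$, and all of them are pairs. So $I=I_0\cup\{-6n-1\}$ has exactly $n$ non-empty subsets with sum zero, each of size $3$. It gives the value $n$.

Next let $b$ be an integer larger than the sum of the elements of $I_0$, and take $I=I_0\cup\{b,\,-b-6n-1\}$. A non-empty subset with sum zero must contain both new elements. There are thus exactly $n$ such subsets, each of size $4$, and we get the value $-n$.

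(ii) Take $F=\Q$, $\theta_1=\chi$, $\theta_2=\chi^{-1}$ and $\rho=\one$. Only $J=\{1,2\}$ contributes to \eqref{eq:subsets}.

(iii) Take $[F:\Q]\geq d$ and $\theta_1=\dots=\theta_d=\omega$. The $2^{d-1}-1$ non-empty subsets of even size each contribute $-1$ when $\rho=\one$. The $2^{d-1}$ subsets of odd size each contribute $1$ when $\rho=\omega$.
\end{proof}

\end{document}
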